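\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{times}

\title[Stein fillings of laminar free hyperbolic three-manifolds]{Stein fillings of \\ laminar free hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{M(m;p/q)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
Fenley found infinitely many closed hyperbolic $3$--manifolds without essential laminations, and Etg\"u used Heegaard Floer homology to show that they carry tight contact structures. We give a short proof that infinitely many laminar free hyperbolic $3$--manifolds carry tight, in fact Stein fillable, contact structures. It needs neither Floer homology nor a diagram: the manifolds are negative surgeries on a two-component link, and all that matters about the link is that one component is unknotted. A second short argument fills every hyperbolic example of Fenley with the opposite orientation, which is the one Etg\"u considered.
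\end{abstract}

\maketitle

\section{Introduction}

A {\sl contact structure} on an oriented $3$--manifold is a plane field $\xi=\ker\alpha$ with $\alpha\wedge d\alpha>0$. It is {\sl tight} if no embedded disk is tangent to $\xi$ at every point of its boundary, and {\sl Stein fillable} if it is the field of complex tangencies on the boundary of a Stein domain. Stein fillable contact structures are tight \cite{E2,Gr}.

On hyperbolic $3$--manifolds, a major source of tight contact structures is the perturbation of taut foliations \cite{ET}. This source is not always available. Roberts, Shareshian and Stein \cite{RSS} found closed hyperbolic $3$--manifolds with no taut foliation, and Fenley \cite{F} found infinitely many with no essential lamination. Etg\"u \cite{Et} showed that tight contact structures exist on these manifolds nonetheless. He converted them into contact surgery diagrams by Kirby calculus, and then applied a nonvanishing theorem of Lisca and Stipsicz for the Heegaard Floer contact invariant. We give a simpler proof of his theorem, which also yields fillability.

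\begin{theorem}\label{thm}
Infinitely many closed hyperbolic $3$--manifolds without essential laminations carry tight contact structures. These contact structures can be taken to be Stein fillable.
\end{theorem}

Fenley's examples depend on an integer $m\le -4$ and on a slope $p/q$ with $|p-2q|=1$. Suitably oriented, they are surgeries on a fixed link $U\cup J$ in $S^3$, where $U$ is an unknot with coefficient $-p/q$, and $J$ has coefficient $m$ plus a constant. A coefficient near $-2$ is low enough for Legendrian surgery on an unknot. The coefficient of $J$ can be made as low as we please, so we need to know nothing about $J$. This proves Theorem~\ref{thm}, as we explain in Section~\ref{contact}.

The theorem does not prescribe an orientation, and the one just used is opposite to that of \cite{Et}. In Section~\ref{other}, which is not needed for the theorem, we use the lantern relation to fill all of Fenley's hyperbolic examples with the orientation of \cite{Et}. Hence infinitely many of them are Stein fillable with both orientations.

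\subsection*{Earlier work}
What is offered here is the short argument; the fillability of these manifolds is not new. They are surgeries on the Borromean rings, so it can be extracted from Gompf's case-by-case Kirby calculus \cite[Theorem~5.9]{Go}. The principle that sufficiently negative surgeries on a link bound Stein domains is due to Eliashberg \cite{E1} and Gompf \cite{Go}, and the latter also exploits the freedom to reverse orientation. Stipsicz \cite{S} treated the Weeks manifold $M(-3;5/2)$. Hedden and Plamenevskaya \cite{HP} reproved tightness for $p/q\ge2$ by knot Floer homology. Min and Nonino \cite{MN} classified the tight contact structures for $m\le-3$ and $p/q\in[2,4)\cup[5,\infty)$, and showed that all of them are Stein fillable. The open books in Section~\ref{other} are of the kind that describe positive transverse surgery \cite{C,BW}, and applying the lantern relation to such open books is a known device; see for example \cite{LS2}. We use none of these tightness or fillability results for the manifolds in question.

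\section{Fenley's laminar free $3$--manifolds}

Let $S$ be a compact oriented surface with boundary components $d_1,\dots,d_n$, and let $h$ be a diffeomorphism of $S$ which is the identity near $\partial S$. We write $Y(S,h;r_1,\dots,r_n)$ for the result of surgery on the binding of the open book $(S,h)$, with coefficients $r_i\in\Q\cup\{\infty\}$ measured against the page framing. In other words, we fill the mapping torus of $h$ along the slopes $r_i\mu+d_i$, where $\mu$ is the class of $\{\mathrm{pt}\}\times S^1$.

Let $\tau_\gamma$ denote the right-handed Dehn twist along a curve $\gamma$. Recall that composing the monodromy with $\tau_\gamma^j$ amounts to $(-1/j)$--surgery, with respect to the page framing, on a copy of $\gamma$ in a page. For a twist parallel to the boundary, this gives
\begin{equation}\label{twist}
Y(S,h\tau_{d_i};\dots,r_i,\dots)=Y(S,h;\dots,r_i',\dots),\qquad \frac1{r_i'}=\frac1{r_i}-1 .
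\end{equation}

Now let $T$ be a one-holed torus with boundary $c$, and let $a,b\subset T$ be simple closed curves meeting once. As in \cite{Et}, put
$$\phi_m=\tau_a^{2-m}\tau_b,\qquad \M=Y(T,\phi_m;p/q).$$
The action of $\phi_m$ on $H_1(T)$ is conjugate to
$A_m=\left[\begin{smallmatrix} m&1\\-1&0\end{smallmatrix}\right]$. For $p\neq0$ and $m<2$ it follows that
\begin{equation}\label{order}
|H_1(\M)|=|\det(A_m-I)|\,|p|=(2-m)\,|p| .
\end{equation}
If $m\le-3$, then $A_m$ is Anosov. By Thurston's theorems on fibered manifolds and on Dehn filling \cite{T1,T2}, $\M$ is then hyperbolic for all but finitely many $p/q$.

We refer to \cite{GO} for the definition of an essential lamination. All that we need about them is the following result.

\begin{theorem}[Fenley \cite{F}]\label{fenley}
The manifold $\M$ has no essential lamination when $m\le-4$ and $|p-2q|=1$.
\end{theorem}

Let us check that our coordinates agree with Fenley's. His monodromy is conjugate to $A_m$ in $GL(2;\Z)$. His condition says that the filling slope meets the degeneracy slope once, the latter being the slope of the closed orbits of the suspension flow on the boundary torus. Regard $c$ as the circle of directions at the origin of $\mathbb{R}^2/\Z^2$. Each of the shears $\tau_a^{2-m}$ and $\tau_b$ turns a direction through an angle in $[0,\pi)$, in the sense in which $\tau_c$ turns it through $2\pi$. The eigenvalues of $A_m$ are negative, so $\phi_m$ turns an eigendirection through exactly $\pi$, which is half of $\tau_c$. The degeneracy slope is therefore $2\mu+c$, and it meets $p\mu+qc$ in $|p-2q|$ points.

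\section{Contact Structures and Negative Surgery}\label{contact}

Our tool is the standard theorem on Legendrian surgery. Eliashberg \cite{E1} proved it for the coefficient $-1$, and continued fractions reduce the general case to that one \cite[Section~5]{Go}, \cite{DG}.

\begin{theorem}[Eliashberg, Gompf]\label{legendrian}
Let $L$ be a Legendrian link in a Stein fillable contact $3$--manifold. Perform a rational surgery on $L$ in which every coefficient is negative with respect to the contact framing. Then the resulting oriented manifold carries a Stein fillable contact structure.
\end{theorem}

For a link in the standard contact $S^3$, the hypothesis says that each coefficient, measured against the Seifert framing, is less than the Thurston--Bennequin invariant $tb$ of its component. We write $-M$ for $M$ with its orientation reversed.

\begin{proposition}\label{main}
There is an integer $m_0$ such that $-\M$ carries a Stein fillable contact structure whenever $m\le m_0$ and $p/q>1$.
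\end{proposition}

\begin{proof}
The open book $(T,\tau_a\tau_b)$ is $S^3$, and its page is a plumbing of two positive Hopf bands with cores $a$ and $b$. In particular, $a$ is an unknot whose page framing is $-1$. Let $\mu_a$ be its meridian and $\lambda_a$ its page longitude. Since $\phi_m=\tau_a^{1-m}\cdot\tau_a\tau_b$, we obtain $\M$ by $p/q$--surgery on the binding together with surgery on $a$ along the slope $-\mu_a+(1-m)\lambda_a$.

Consider instead the surgery on $a$ along $\lambda_a$. It is a $(-1)$--surgery on an unknot, so it gives $S^3$ again. It also compresses the page $T$ to a disk. Thus the binding becomes an unknot $U$ in the new $S^3$, and its page framing becomes the Seifert framing. Let $J$ be the core of the surgery torus. The link $U\cup J$ does not depend on $m$ or $p/q$.

The pair $(\lambda_a,-\mu_a)$ is a positively oriented meridian--longitude pair for $J$, in which the slope $-\mu_a+(1-m)\lambda_a$ has coefficient $1-m$. Passing to the Seifert longitude adds a constant. Hence there is a fixed integer $e$ such that $\M$ is the $(p/q,\,e-m)$--surgery on $U\cup J$. Consequently $-\M$ is the $(-p/q,\,m-e)$--surgery on the mirror image $\overline U\cup\overline J$.

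Isotope this link so that $\overline U$ is the standard Legendrian unknot, which has $tb=-1$. Then make $\overline J$ Legendrian by a $C^0$--small isotopy in the complement of $\overline U$, and choose $m_0$ with $m_0-e<tb(\overline J)$. For $m\le m_0$ and $p/q>1$ we have $-p/q<tb(\overline U)$ and $m-e<tb(\overline J)$, so Theorem~\ref{legendrian} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $m\le\min\{m_0,-4\}$, and consider the manifolds $-M(m;(2q+1)/q)$ for $q\ge1$. They are pairwise distinct by \eqref{order}, and all but finitely many are hyperbolic. By Theorem~\ref{fenley} they contain no essential lamination. By Proposition~\ref{main} they carry Stein fillable, hence tight, contact structures.
\end{proof}

\section{The Other Orientation}\label{other}

We now fill $\M$ itself. Besides Theorem~\ref{legendrian}, we use three standard facts.

\begin{enumerate}
\item[(a)] If $h$ is a product of right-handed twists along nonseparating curves, then the contact structure supported by $(S,h)$ is Stein fillable \cite{LP,AO,Gi}.
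\item[(b)] Let $\gamma$ be a simple closed curve in a page $S$ such that every component of $S\setminus\gamma$ meets $\partial S$. Then $\gamma$ can be made Legendrian in the supported contact structure, with contact framing equal to the page framing. This is the Legendrian realization principle \cite{H}, applied to the union of two pages.
\item[(c)] Take a sphere with boundary components $a_+,a_-,d_1,\dots,d_n$, where $n\ge2$, and a curve $c$ separating $a_+\cup a_-$ from the other components. Then there are curves $x_i$, separating $a_+\cup d_i$ from the other components, such that
$$\tau_{a_+}^{n-1}\tau_{a_-}\tau_{d_1}\cdots\tau_{d_n}=\tau_c\,\tau_{x_1}\cdots\tau_{x_n}.$$
For $n=2$ this is the lantern relation. The general case is its iterate, the daisy relation \cite{PV,EMV}.
\end{enumerate}

\begin{proposition}\label{lantern}
If $m\le0$ and $p/q\ge(2-m)/(1-m)$, then $\M$ carries a Stein fillable contact structure.
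\end{proposition}

\begin{proof}
Put $k=2-m$ and $r=p/q$. The hypothesis gives $1<r/(r-1)\le k$, so we can write
$$\frac r{r-1}=n-1+s,\qquad n\in\Z,\quad 2\le n\le k,\quad 0<s\le1 .$$
Let $S=T\cup_cP$, where $P$ is a planar surface with boundary components $c,d_1,\dots,d_n$. Extend $\psi=\phi_m\tau_c^{-1}$ to $S$ by the identity, and put $h=\psi\,\tau_{d_1}\cdots\tau_{d_n}$. We claim that
\begin{align*}
\M&=Y(T,\psi;-(n-1+s))\\
&=Y(S,\psi;-1,\dots,-1,-s)\\
&=Y(S,h;\infty,\dots,\infty,s/(s-1)).
\end{align*}
The first and third equalities are instances of \eqref{twist}. For the second, note that the mapping torus of $\psi$ on $S$ is the union of its mapping torus on $T$ with $P\times S^1$. Each slope $-\mu+d_i$ meets the circle fiber once, so the first $n-1$ fillings turn $P\times S^1$ into a thickened torus. The last filling turns it into a solid torus $V$. In $H_1(V;\Q)$ we have $c=d_1+\dots+d_n=(n-1+s)\mu$. Hence the meridian of $V$ has slope $-(n-1+s)$, which proves the claim.

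Next, cut $S$ along $a$ and apply (c), with $a_\pm$ the two copies of $a$. In $S$ the relation becomes $\tau_c^{-1}\tau_a^n\tau_{d_1}\cdots\tau_{d_n}=\tau_{x_1}\cdots\tau_{x_n}$. The twists along $c$ and the $d_i$ commute with $\tau_a$ and $\tau_b$, so
$$h=\tau_a^{k-n}\,\tau_{x_1}\cdots\tau_{x_n}\,\tau_b .$$
Each $x_i$ separates $a_+$ from $a_-$, and is therefore nonseparating in $S$. Since $k\ge n$, the contact structure supported by $(S,h)$ is Stein fillable by (a).

If $s=1$, we are done. Otherwise $\M$ is obtained from this open book by surgery on the binding component $d_n$, with the negative coefficient $s/(s-1)$. That component is isotopic, with its framing, to a parallel curve in a page. As $n\ge2$, this curve satisfies the hypothesis of (b), and Theorem~\ref{legendrian} completes the proof.
\end{proof}

\begin{remark}
Apart from $1/0$ and $1/1$, every slope with $|p-2q|=1$ is at least $3/2$ and needs only $n=2$ or $n=3$. The two exceptions are not hyperbolic: $M(m;1/0)$ is a lens space, and $M(m;1/1)$ is the $(2-m)$--surgery on the right-handed trefoil \cite{Et}. Thus Proposition~\ref{lantern} covers every hyperbolic manifold in Theorem~\ref{fenley}. When $m\le m_0$, Proposition~\ref{main} fills the opposite orientation as well.

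Proposition~4 of \cite{Et} also gives tight contact structures on $\M$ for $p/q<(2-m)/(1-m)$. These slopes play no role in Theorem~\ref{thm}, and we do not reprove that statement for them. No fillability argument could reach all of them, since $M(0;1/1)$ and $M(-1;1/1)$ carry no fillable contact structure \cite{LS1}.
\end{remark}

\end{document}
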